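# The statistical $(ax+b)$-problem modulo $q$: mixing in logarithmic time

Claude

*Autonomous unpublished manuscript*

**Table of Contents**

1. Introduction
2. The Structure Lemma
3. $\log A_s$ as a Random Walk
4. Two Corollaries for a Single Frequency
5. The Ensemble of $K$ Words
6. Proof of the Main Theorem and Its Sharpness

References

## §1. Introduction

Let $\mu$ be a probability distribution on finitely many maps $f(x)=ax+b$, where $a\ge1$ and $b$ are integers. We call $a$ the multiplier of $f$. Choose $f_1,f_2,\dots$ independently according to $\mu$ and put
$$X_t=f_t(X_{t-1}) \pmod q .$$
If $q$ is coprime to the multipliers, the uniform distribution is invariant. The problem is to find how many steps are needed to come close to it. Since $X_t$ takes at most $|\operatorname{supp}\mu|^t$ values, at least a constant multiple of $\log q$ steps is needed.

Chung, Diaconis and Graham [CDG] studied the case $a=2$, $b\in\{0,\pm1\}$. They proved that $O(\log q\,\log\log q)$ steps suffice for every odd $q$, and that this order is necessary for $q=2^n-1$. For almost all $q$ the order is $\log q$, and Eberhard and Varjú [EV] found the exact constant.

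Random multipliers were introduced by Hildebrand [H1], see also [H2]. He proved the general bound $O((\log q)^2)$, and obtained $O(\log q\,\log\log q)$ under more restrictive conditions on the distribution. The true order in the general case was left open, and I know of no later improvement valid for all moduli. The bound $(\log q)^2$ is the truth for a related walk whose multipliers are $2$ and $1/2$, see [H3].

In this paper we determine the worst-case order for all distributions of positive integer multipliers. We measure the distance to the uniform distribution by
$$d(t)=\max_{x,y}\big|\,q\,P(X_t=y\mid X_0=x)-1\big| ,$$
which dominates the total variation distance. We assume that two maps in the support of $\mu$ do not commute. Without this assumption, either all the maps are translations or they have a common fixed point, and there is no rapid mixing.

**Main Theorem.** *There are a positive integer $m$ and constants $C,c>0$, depending only on $\mu$, such that the following holds for every $q\ge3$ coprime to $m$.*

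**(A)** *If two of the multipliers are multiplicatively independent, then*
$$d(t)\le(\log q)^{-ct/\log q}\qquad\text{for all } t\ge C\log q .$$

**(B)** *Otherwise all multipliers are powers of one integer, and*
$$d(t)\le e^{-ct/\log q}\qquad\text{for all } t\ge C\log q\,\log\log q .$$

Thus in case (A) the mixing time has the exact order $\log q$, with no exceptional moduli. For example, the walk that applies $x\mapsto2x$ or $x\mapsto3x+1$ with equal probabilities mixes in $O(\log q)$ steps for every $q$ coprime to $6$. The order in (B) is also best possible. Theorem 6.1 shows that for every distribution of multipliers in case (B), some distribution of $b$ makes the factor $\log\log q$ necessary for infinitely many $q$.

The idea of a bound with polynomial loss comes from Sinai's paper [S] on the $(3x+1)$-problem. His Structure Theorem says that a prescribed word of operations carries one arithmetic progression affinely onto another, so that the process starts afresh after each word. He then bounds the probability of a residue by fixing the total multiplier, at a polynomial cost, and counting points in a short interval. Both steps have analogues in our argument, on the Fourier side. There a word with total multiplier $B$ carries an interval of length $1/B$ onto the whole circle.

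In §2 we establish this structure. In §§3 and 4 we show that a long stay of a frequency near an integer costs a power of the length of the stay. The main step is in §5. There we take $K$ independent words, so that this cost is raised to the power $K$ and becomes summable over all lengths. In §6 we finish the proof.

Several other ideas are borrowed. Tao [T] combined a bound that loses a polynomial factor with a strong decay estimate for individual Fourier coefficients, and §6 follows that plan. The spreading of a small number under two independent multipliers goes back to Furstenberg [F], and was made effective in [BLMV]. Li and Sahlsten [LS] used renewal estimates under a Diophantine condition to prove Fourier decay, and §§3 and 4 are of that kind. The only non-elementary result we use is Baker's theorem, stated in §3.

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to the nearest integer. All constants, including those in $\ll$ and $\gg$, depend only on $\mu$.

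## §2. The Structure Lemma

Fix two non-commuting maps $f'(x)=a'x+b'$ and $f''(x)=a''x+b''$ in the support of $\mu$. The compositions $f'\circ f''$ and $f''\circ f'$ have the same multiplier $\alpha_*=a'a''\ge2$. Their constant terms differ by an integer $D\ne0$. Put $p=\mu(f')\mu(f'')\le1/4$. Let $m$ be the product of $|D|$ and all the multipliers, and assume from now on that $q\ge 3$ is coprime to $m$.

We group the steps in pairs. Let $h_s(x)=\alpha_sx+\beta_s$, $s\ge1$, be independent maps, each distributed as the composition of two independent maps with law $\mu$. Put $A_0=1$ and $A_s=\alpha_1\cdots\alpha_s$. Reversing the order of the maps does not change the law of their composition. Hence $X_{2t}$ is distributed as
$$h_1\circ\dots\circ h_t(X_0)=A_tX_0+\sum_{s=1}^tA_{s-1}\beta_s \pmod q. \tag{2.1}$$

Let $\Lambda\ge 2$ be the largest value of $\alpha_1$, and let $\theta=E\,\alpha_1^{-1}<1$. Call the step $s$ *marked* if $\alpha_s=\alpha_*$. This has probability at least $p$. Define
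$$u(x)=1-p\sin^2\pi x,\qquad V_r(x)=\prod_{\substack{s\text{ marked}\\ A_{s-1}<r}}u(A_{s-1}x),\qquad H_r(x)=E\,V_r(x).$$
The function $H_r$ is even, has period $1$, takes values in $[0,1]$, and does not increase with $r$. For $r\le1$ it equals $1$.

For $r\ge1$ let $B(r)$ be the first term of the sequence $A_0,A_1,\dots$ that is at least $r$. Then $B(r)$ is an integer and $r\le B(r)<\Lambda r$.

Finally, let $\Gamma=q^{-1}\mathbb Z/\mathbb Z$ and $\Gamma^*=\Gamma\setminus\{0\}$. Multiplication by $D$ or by any $A_s$ permutes $\Gamma^*$.

**Structure Lemma.** *Let $r\ge1$.*

(i) *For every $t$,*
$$d(2t)\le\sum_{x\in\Gamma^*}H_r(x)+qr\theta^t. \tag{2.2}$$

(ii) *If $1\le\rho\le r$ and $B=B(\rho)$, then*
$$H_r(x)=E\big[V_\rho(x)\,H_{r/B}(Bx)\big]. \tag{2.3}$$

(iii) *For all real $x,x'$ we have $V_r(x)\le e^{4r|x-x'|}\,V_r(x')$.*

(iv) *There is an integer-valued random variable $S_r$ with $|S_r|<2r$ and $H_r(x)=E\,e(xS_r)$. Moreover, for a constant $c_0>0$,*
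$$\int_0^1H_r(x)\,dx\le r^{-c_0}. \tag{2.4}$$

*Proof.* (i) Suppose a random variable $Y$ takes two values differing by $\ell$, each with probability at least $w$. Then
$$|E\,e(xY)|\le1-2w+2w|\cos\pi\ell x|\le1-w\sin^2\pi\ell x. \tag{2.5}$$
Given $\alpha_1,\dots,\alpha_t$, the variables $\beta_s$ are independent. At a marked step, (2.5) applies to $\beta_s$ with $\ell=D$ and $w=p$. So by (2.1), for $x\in\Gamma$,
$$|E\,e(xX_{2t})|\le E\prod_{s\le t,\ s\text{ marked}}u(A_{s-1}Dx)\le H_r(Dx)+P(A_t<r).$$
Markov's inequality gives $P(A_t<r)\le r\theta^t$. Summing over $\Gamma^*$ and using Fourier inversion, we get (2.2).

(ii) The factors of $V_r$ up to the first time at which $A_s\ge\rho$ form $V_\rho$. After this stopping time, the products $A_s$ are $B$ times an independent copy of the original sequence. This gives (2.3).

(iii) From one marked step to the next, $A_{s-1}$ at least doubles. Hence the numbers $A_{s-1}$ occurring in $V_r$ have sum less than $2r$. Since $|(\log u)'|\le\pi/3<2$, the inequality follows.

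(iv) Let $\varepsilon_1,\varepsilon_2,\dots$ be independent of each other and of the maps, with $P(\varepsilon_s=1)=P(\varepsilon_s=-1)=p/4$ and $\varepsilon_s=0$ otherwise. Then $E\,e(x\varepsilon_s)=u(x)$. Take $S_r=\sum\varepsilon_sA_{s-1}$, summed over the steps occurring in $V_r$. The first two assertions follow.

Each $A_{s-1}$ in this sum exceeds the sum of the preceding ones. So $S_r=0$ only if all the $\varepsilon_s$ in the sum vanish. We have $A_{s-1}<r$ for all $s\le k=\lceil\log r/\log\Lambda\rceil$. Therefore
$$\int_0^1H_r=P(S_r=0)\le(1-p^2/2)^k\le r^{-c_0}.\qquad\square$$

Since $B(\rho)<\Lambda\rho$, (2.3) implies that for all $\rho,r\ge1$
$$H_{\Lambda\rho r}(x)\le E\big[V_\rho(x)\,H_r(B(\rho)x)\big]. \tag{2.6}$$

## §3. $\log A_s$ as a Random Walk

In this section we assume case (A). Then $\alpha_1$ takes two multiplicatively independent values $\alpha',\alpha''$, namely the squares of two independent multipliers. By Baker's theorem [B, Theorem 3.1], there is $\kappa\ge1$ such that
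$$|j\log\alpha'-i\log\alpha''|\ge(|i|+|j|+1)^{-\kappa} \tag{3.1}$$
for all integers $i,j$, not both zero. Put $c_1=1/(4\kappa+2)$.

**Lemma 3.1.** *If $T\ge2$ and $T^{-c_1}\le\eta\le1$, then*
$$P\big(\log A_s\in[T,T+\eta]\text{ for some }s\big)\ll\eta\log T .$$

*Proof.* Put $t_0=\lceil T/\log\Lambda\rceil$ and $t_1=\lceil(2T+1)/\log(1/\theta)\rceil$. The interval cannot be visited before time $t_0$. A visit after time $t_1$ has probability at most
$$P(A_{t_1}\le e^{T+1})\le e^{T+1}\theta^{t_1}\le e^{-T}\ll\eta .$$
It remains to consider $t_0\le s\le t_1$.

The function
$$\psi(v)=\Big(\frac{\sin\pi v}{\pi v}\Big)^2=\int_{-1}^1(1-|\xi|)\,e(\xi v)\,d\xi$$
is non-negative, and is at least $4/\pi^2$ for $|v|\le1/2$. Put $\chi(\xi)=E\,e(\xi\log\alpha_1)$. Summing a geometric series, we get
$$
\begin{aligned}
\sum_{s=t_0}^{t_1}P\big(\log A_s\in[T,T+\eta]\big)
&\ll\sum_{s=t_0}^{t_1}E\,\psi\Big(\frac{\log A_s-T-\eta/2}{\eta}\Big)\\
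&\le\eta\int_{-1/\eta}^{1/\eta}|\chi(\xi)|^{t_0}\min\Big(t_1,\frac2{|1-\chi(\xi)|}\Big)\,d\xi .
\end{aligned}\tag{3.2}
$$

Let $\xi_0=1/(4\log\Lambda)$. For $|\xi|\le\xi_0$ we have $|\operatorname{Im}\chi(\xi)|\ge4|\xi|\,E\log\alpha_1$. So this range contributes $O(\log T)$ to the integral.

Now let $\xi_0<|\xi|\le1/\eta$. Let $i$ and $j$ be the integers nearest to $\xi\log\alpha'$ and $\xi\log\alpha''$. If $i=j=0$, then $\|\xi\log\alpha'\|=|\xi|\log\alpha'\gg1$. Otherwise (3.1) gives
$$\eta^\kappa\ll|j\log\alpha'-i\log\alpha''|\le\big(\|\xi\log\alpha'\|+\|\xi\log\alpha''\|\big)\log\Lambda .$$
In both cases
$$|1-\chi(\xi)|\ge1-\operatorname{Re}\chi(\xi)\gg\|\xi\log\alpha'\|^2+\|\xi\log\alpha''\|^2\gg\eta^{2\kappa}.$$

By (2.5), $|\chi(\xi)|\le1-w\sin^2\big(\pi\xi\log(\alpha'/\alpha'')\big)$ for a constant $w>0$. Hence
$$\int_{-1/\eta}^{1/\eta}|\chi(\xi)|^{t_0}\,d\xi\ll\eta^{-1}T^{-1/2}.$$
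So the second range contributes $O(\eta^{-2\kappa-1}T^{-1/2})=O(1)$ to the integral in (3.2). This proves the lemma. $\square$

## §4. Two Corollaries for a Single Frequency

If $\|x\|=e^{-T}$, then $A_sx$ stays near an integer for about $T$ steps, up to a constant factor, and $V_r(x)$ hardly decreases during that time. The next statement says that in case (A) a power of $T$ is gained soon afterwards.

**Corollary 4.1.** *There are constants $c_2,c_3>0$ with the following property. Let $x\notin\mathbb Z$, and write $\|x\|=e^{-T}$, so that $T\ge\log2$. In both cases (A) and (B),*
$$H_{e^T}(x)\le1-c_2. \tag{4.1}$$
*In case (A),*
$$H_{\Lambda(1+T)e^T}(x)\le(2+T)^{-c_3}. \tag{4.2}$$

*Proof.* We may assume $x=e^{-T}\le1/2$. Let $\sigma$ be the first time at which $A_\sigma x\ge1/(2\Lambda)$. Then $A_\sigma x\le1/2$, and in particular $A_\sigma<e^T$. The step $\sigma+1$ is marked with conditional probability at least $p$. This gives (4.1) with $c_2=p^2\sin^2(\pi/2\Lambda)$.

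For bounded $T$, (4.2) follows from (4.1) if $c_3$ is small. So let $T$ be large. Put $R=\lfloor T^{c_1}\rfloor$ and $y=B(e^T)\,x\in[1,\Lambda)$. By (2.6),
$$H_{\Lambda(1+T)e^T}(x)\le H_{\Lambda e^TR}(x)\le E\,H_R(y).$$

Divide $[1,\Lambda)$ into intervals $\Delta=[v,v+1/R)$. If $y\in\Delta$, then some $\log A_s$ lies in $[T+\log v,\ T+\log v+1/R]$. So Lemma 3.1 gives $P(y\in\Delta)\ll R^{-1}\log T$. By part (iii) of the Structure Lemma, $\sup_\Delta H_R\le e^4R\int_\Delta H_R$. Together with (2.4) this yields
$$E\,H_R(y)\ll\log T\int_1^\Lambda H_R\ll R^{-c_0}\log T .$$
For large $T$ this is at most $(2+T)^{-c_0c_1/2}$. $\square$

**Corollary 4.2.** *In case (A) there is a constant $C_1$ such that*
$$H_{q^{C_1}}(x)\le(\log q)^{-c_3}\qquad\text{for all }x\in\Gamma^* .$$

*Proof.* Put $n=\log q$. Choose $C_0$ so that $\Lambda^2(1+T)e^T\le e^{C_0T}$ for all $T\ge\log2$. We prove, by induction on $\lfloor v/\log2\rfloor$, that
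$$H_{\exp(C_0(v+n))}(x)\le(1+v)^{-c_3}\qquad\text{for all } v\ge0,\ x\in\Gamma^*. \tag{4.3}$$

Write $\|x\|=e^{-T}$, so that $\log2\le T\le n$, and put $\rho=\Lambda(1+T)e^T$. If $v\le T$, then (4.3) follows from (4.2). This includes the base of the induction.

If $v>T$, then $\exp(C_0(v+n))\ge\Lambda\rho\,\exp(C_0(v-T+n))$. Also $B(\rho)x\in\Gamma^*$. By (2.6), (4.2) and the induction hypothesis, the left side of (4.3) is at most
$$(2+T)^{-c_3}(1+v-T)^{-c_3}\le(1+v)^{-c_3}.$$
Taking $v=n$ gives the corollary with $C_1=2C_0$. $\square$

## §5. The Ensemble of $K$ Words

For a positive integer $K$ and $r>0$ put
$$I_K(r)=r\int_0^1H_r(x)^K\,dx .$$
For $r\ge1$ this is $r$ times the probability that the sum of $K$ independent copies of $S_r$ vanishes. That sum has size $O(Kr)$. So a bound $I_K(r)\ll\log r$ says that it is spread over its range almost as evenly as possible.

For $j\ge1$ define
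$$\rho_j=\Lambda(j+2)2^{j+1},\qquad\varphi_j=\sup\{H_{\rho_j}(x):\ 2^{-j-1}\le x\le2^{-j}\}.$$
By Corollary 4.1,
$$\varphi_j\le1-c_2\ \text{ in both cases},\qquad\varphi_j\le(2+j\log2)^{-c_3}\ \text{ in case (A)}. \tag{5.1}$$

**Theorem 5.1.** *Let $J,K$ be positive integers such that*
$$2e^4\Lambda^2K\sum_{j=1}^J(j+2)\varphi_j^K\le\frac12. \tag{5.2}$$
*Then $I_K(r)\le8\Lambda(J+2)$ for all $0<r\le2^J$.*

*Proof.* Let $I^*$ be the supremum of $I_K(r)$ over $0<r\le2^J$. It is finite, because $I_K(r)\le r$. Fix such an $r$. As $H_r$ is even and periodic, it is enough to integrate over $(0,1/2]$. We divide this interval into the shells $(2^{-j-1},2^{-j}]$, $j\ge1$.

First take a shell with $\rho_j\le r$. Then $j\le J$. Divide the shell into $K\Lambda(j+2)$ intervals of length $1/(K\rho_j)$. Let $\Delta$ be one of them, and fix $x_0\in\Delta$. By parts (ii) and (iii) of the Structure Lemma, with $B=B(\rho_j)$,
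$$H_r(x)\le e^{4/K}\,E\big[V_{\rho_j}(x_0)\,H_{r/B}(Bx)\big]\qquad\text{for }x\in\Delta. \tag{5.3}$$

For each possible value of $B$, the interval $B\Delta$ has length less than $\Lambda$. It therefore lies within $\Lambda$ full periods of $H_{r/B}$, and
$$\int_\Delta H_{r/B}(Bx)^K\,dx\le\frac\Lambda B\int_0^1H_{r/B}^K=\frac{\Lambda\,I_K(r/B)}r\le\frac{\Lambda I^*}r .$$
Applying Minkowski's inequality in $L^K(\Delta)$ to (5.3), we obtain
$$\int_\Delta H_r^K\le e^4\,H_{\rho_j}(x_0)^K\,\frac{\Lambda I^*}r\le e^4\varphi_j^K\,\frac{\Lambda I^*}r .$$
So the whole shell contributes at most $e^4\Lambda^2K(j+2)\varphi_j^K\,I^*/r$.

Now let $j_0$ be the least $j$ with $\rho_j>r$. Then $j_0\le J$. The remaining shells fill the interval $(0,2^{-j_0}]$, whose length is
$$2^{-j_0}=\frac{2\Lambda(j_0+2)}{\rho_{j_0}}<\frac{2\Lambda(J+2)}r .$$
On it we use $H_r\le1$.

Adding all the contributions and using (5.2), we find $I_K(r)\le4\Lambda(J+2)+I^*/2$. Taking the supremum over $r$ proves the theorem. $\square$

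We apply this with $J=\lceil\log_2q\rceil$, and choose $K$ as follows.

In case (A), put $K_0=\lceil3/c_3\rceil$. By (5.1), for $K\ge K_0$,
$$K\sum_{j\ge1}(j+2)\varphi_j^K\le K(1-c_2)^{K-K_0}\sum_{j\ge1}\frac{j+2}{(2+j\log2)^3}.$$
The series converges, so the right side tends to $0$ as $K\to\infty$. Thus (5.2) holds with a $K$ that does not depend on $q$.

In case (B), the left side of (5.2) is $O\big(K(J+2)^2(1-c_2)^K\big)$. So (5.2) holds with some $K\ll\log\log q$.

This choice of $K$ is the source of the difference between the two mixing times. We keep it for the rest of the proof.

**Corollary 5.2.** *There is a constant $C_2$ such that*
$$\sum_{x\in\Gamma}H_{(\Lambda q)^K}(x)\le(\log q)^{C_2}.$$

*Proof.* Let $S$ be the sum of $K$ independent copies of $S_q$. Then $E\,e(xS)=H_q(x)^K\ge0$. Hence $P(S=v)\le P(S=0)=I_K(q)/q$ for every integer $v$. Since $|S|<2Kq$, fewer than $4K$ multiples of $q$ are possible values of $S$. By Theorem 5.1,
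$$\sum_{x\in\Gamma}H_q(x)^K=q\,P(S\equiv0\bmod q)\le4K\,I_K(q)\ll K\log q. \tag{5.4}$$

Let $\mathcal B$ be the set of possible values of $B(q)$. From (2.6), for $r\ge1$,
$$H_{\Lambda qr}(x)\le H_q(x)\sum_{B\in\mathcal B}H_r(Bx).$$
Starting from $H_{\Lambda q}\le H_q$ and iterating, we get
$$H_{(\Lambda q)^K}(x)\le\sum_{B_1,\dots,B_{K-1}\in\mathcal B}H_q(x)\,H_q(B_1x)\cdots H_q(B_1\cdots B_{K-1}x).$$
Each $B_i$ permutes $\Gamma$. So by Hölder's inequality, the sum of each product over $x\in\Gamma$ is at most the left side of (5.4). Therefore
$$\sum_{x\in\Gamma}H_{(\Lambda q)^K}(x)\ll|\mathcal B|^{K-1}K\log q .$$

The elements of $\mathcal B$ lie in $[q,\Lambda q)$ and are composed of a fixed finite set of primes. In case (A) this gives $|\mathcal B|\le(\log q)^{O(1)}$, while $K$ is a constant. In case (B) they are powers of one integer, so $|\mathcal B|\le1+\log_2\Lambda$, while $K\ll\log\log q$. In both cases the corollary follows. $\square$

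## §6. Proof of the Main Theorem and Its Sharpness

In case (A) put $r_1=q^{C_1}$ and $\delta=(\log q)^{-c_3}$. In case (B) put $r_1=q$ and $\delta=1-c_2$. By Corollary 4.2 and (4.1) respectively, $H_{r_1}\le\delta$ on $\Gamma^*$. Then (2.6) gives
$$H_{\Lambda rr_1}(x)\le\delta\,H_r(x)\qquad\text{for }r\ge1,\ x\in\Gamma^* .$$
Apply this $j$ times, starting from $r=(\Lambda q)^K$. By Corollary 5.2 and (2.2),
$$d(2t)\le\delta^j(\log q)^{C_2}+q(\Lambda q)^K(\Lambda r_1)^j\,\theta^t .$$

Take $j=\lfloor c_4t/\log q\rfloor$, where the constant $c_4>0$ is so small that $(\Lambda r_1)^j\le\theta^{-t/4}$. If $t\ge CK\log q$ with $C$ large, then also $q(\Lambda q)^K\le\theta^{-t/4}$. Hence
$$d(2t)\le\delta^j(\log q)^{C_2}+\theta^{t/2}. \tag{6.1}$$

In case (A), $K$ is a constant and the first term equals $(\log q)^{C_2-c_3j}$. For $t\ge C\log q$, with $C$ large and $c$ small, each term in (6.1) is at most $\frac12(\log q)^{-ct/\log q}$.

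In case (B), $K\ll\log\log q$. For $t\ge C\log q\,\log\log q$, with $C$ large and $c$ small, each term in (6.1) is at most $\frac12e^{-ct/\log q}$.

Conditioning on the first step shows that $d(t+1)\le d(t)$. So, after a change of the constants, the bounds hold for odd times as well. The Main Theorem is proved. $\square$

We now show that the factor $\log\log q$ in (B) cannot be removed. The argument adapts the one given in [CDG] for $a=2$.

**Theorem 6.1.** *Let the multiplier $a$ have any distribution on finitely many powers of an integer $g\ge2$. Let $b$ be independent of $a$, with $P(b=0)=3/4$ and $P(b=1)=P(b=-1)=1/8$. Take $q=(g^n-1)/(g-1)$, $X_0=0$ and $t\le(n\log n)/60$. Then the total variation distance between $X_t$ and the uniform distribution tends to $1$ as $n\to\infty$.*

If $n$ is prime, every prime factor of this $q$ is at least $n$. So $q$ is coprime to $m$ for all large prime $n$.

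*Proof.* Let $n\ge2$. For $0\le i<n$ put $x_i=g^i/q$, and read the index $i$ modulo $n$. These points are distinct and satisfy $0<x_i<g^{i+1-n}$. Also $gx_i\equiv x_{i+1}\pmod 1$. Consider
$$\Phi(X)=\sum_{i=0}^{n-1}e(x_iX).$$
For uniform $X$ we have $E|\Phi|^2=n$. So $|\Phi|<n^{3/4}/2$ with probability tending to $1$.

Now condition on the multipliers. Then $X_t$ is distributed as $\sum_{s\le t}g^{k_s}b_s$, with fixed exponents $k_s$. Put $\omega(x)=E\,e(bx)=1-\frac12\sin^2\pi x$. We have $-\log\omega(x)\le\pi^2x^2$ and $\sum_ix_i^2\le4/3$. The inequality between the arithmetic and geometric means gives
$$E\,\Phi(X_t)=\sum_{i=0}^{n-1}\prod_{s\le t}\omega(x_{i+k_s})\ge n\,e^{-14t/n}\ge n^{3/4}.$$

Suppose $i$ and $j$ are at cyclic distance $\ell$. For each $s$, one of $x_{i+k_s}$ and $x_{j+k_s}$ is at most $2^{-\ell}$. Hence
$$\omega(x_{i+k_s}-x_{j+k_s})=\omega(x_{i+k_s})\,\omega(x_{j+k_s})+O(2^{-\ell}).$$
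It follows that the covariance of $e(x_iX_t)$ and $e(x_jX_t)$ is $O(\min(1,t2^{-\ell}))$. So the variance of $\Phi(X_t)$ is $O(n\log n)$.

By Chebyshev's inequality, $|\Phi(X_t)|\ge n^{3/4}/2$ with probability tending to $1$, uniformly in the multipliers. $\square$

Our argument uses the integrality of the multipliers, and it does not give the best constant $C$. I expect (A) to hold also for rational multipliers, provided that $E\log|a|_v\ne0$ for some real or $p$-adic absolute value $|\cdot|_v$. That extension, which would include the two maps $x/2$ and $(3x+1)/2$, is not proved here.
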